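\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of Global Strong Solvability for\\
Maxwell--Stefan Diffusion with Additive Friction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bothe's theorem that the Maxwell--Stefan system with
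friction coefficients $f_{ij}=g_i+g_j$ has a unique global strong solution for
every uniformly positive datum in the natural trace class. Additivity enters
through one identity, by which certain linear combinations of the concentrations
solve scalar drift--diffusion equations. H\"older continuity follows from a single
blow-up, centred at a state that is extremal among all states at which regularity
could fail. The limit either solves a system of heat equations, or the linear
combinations attain their minima, one after another, at the centre. In both cases
it is constant, which is impossible. No De Giorgi iteration or Harnack inequality
is used, and the mixing entropy is the only entropy that occurs. We also recover
exponential convergence to equilibrium, and the argument allows repeated values
among the $g_i$.
\end{abstract}

\section{Introduction and main results}

\subsection{The additive Maxwell--Stefan system}

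In the Maxwell--Stefan description of a mixture, the concentration gradient of each
species is balanced by its friction with the other species. For $N\ge2$ fractions
$y_i$ with $\sum_iy_i=1$ and fluxes $J_i$ in a bounded domain
$\Omega\subset\R^d$, the normalized equations are
\begin{equation}\label{eq:MS}
 \partial_ty_i+\Div J_i=0,\qquad
 \nabla y_i=\sum_{j\ne i}f_{ij}(y_iJ_j-y_jJ_i),\qquad
 \sum_iJ_i=0,
\end{equation}
with $J_i\cdot\nu=0$ on $\partial\Omega$. Eliminating the fluxes gives a strongly
coupled quasilinear parabolic system. Its solutions are bounded, and the difficulty
in continuing them is to find a modulus of continuity. We consider the additive
coefficients
\begin{equation}\label{eq:additive}
 f_{ij}=g_i+g_j,\qquad 0<g_1<\dots<g_N .
\end{equation}

\subsection{Main result and proof structure}

Bothe \cite[Theorem~14.2]{BotheAdditive} proved that \eqref{eq:MS}--\eqref{eq:additive}
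is globally and uniquely solvable in the maximal-$L^p$ class, $p>d+2$, on bounded
$C^{2+\alpha}$ domains, for all uniformly positive data in the trace space. The
solution stays in a compact subset of the open simplex and is classical for $t>0$.
We reprove this in full: Theorem~\ref{thm:main} states it for the concentrations,
and Corollary~\ref{cor:entropy} in the entropy variables of \cite{BotheAdditive}.
Theorem~\ref{thm:decay} adds exponential convergence with the same rates.

Like \cite{BotheAdditive}, we use the zeros $z_1(y)<\dots<z_{N-1}(y)$, in the
variable $k$, of
\[
 \ell_k(y)=\sum_{i=1}^N\frac{y_i}{g_i-k}.
\]
We need no equation for these roots. We keep $k$ fixed instead. Then $m=\ell_k(y)$
is linear in $y$ and satisfies
\begin{equation}\label{eq:scalar}
 \partial_tm=\Div(a\nabla m+mb),
\end{equation}
where $a>0$ is a scalar function of $y$ and $|b|\le C|\nabla y|$. This remains true
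for weak solutions.

Suppose that $y$ is not uniformly H\"older continuous, and let $V$ be the set of
limits of $y$ along sequences of points at which an averaged H\"older quotient
diverges. Choose the state $y^*\in V$ whose root vector is lexicographically
largest. Blow up along a sequence belonging to $y^*$, at the radii that maximize the
quotient. If the amplitude of the blow-up tends to zero, the Liouville theorem for
the heat equation gives a contradiction. Otherwise the limit is a nonconstant weak
solution. Because of the choice of radii, it takes the value $y^*$ at the origin
with a H\"older rate in the mean. From the time at which it ceases to be constant,
its values lie in $V$. Its first root is therefore maximal at the origin, and a
strong minimum principle for \eqref{eq:scalar} makes that root constant. The same
then applies to the second root, and so on, which is again a contradiction.

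The minimum principle is needed only at a point where the coefficients are already
known to be regular. This is why it can be proved with one test function.

\subsection{Relation to existing theory}

For general positive frictions, local strong solutions are provided by
\cite{Bothe2011,HMPW}, global weak solutions by \cite{JS}, and partial regularity by
\cite{BRZ}. The theorem proved here, the roots, formula \eqref{eq:inverse}, and the
invariance of root rectangles are due to Bothe \cite{BotheAdditive}. His proof
derives the parabolic system for the roots, constructs Euler--Poisson--Darboux
truncations, stabilizes them with the mixing entropy, and carries out the De Giorgi
scheme up to the boundary. It then passes to moment variables for conormal gradient
estimates. The same method underlies his results on ternary mixtures
\cite{BotheTernary} and on the affine Darken class \cite{BotheDarken}. None of these
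steps is needed below. In return, our H\"older constant is obtained by contradiction,
whereas the De Giorgi method bounds it in terms of the root rectangle.

For a ternary Darcy--Maxwell--Stefan model, Bothe \cite{BotheDarcy} uses an entropy
and Neumann reflection to reduce gradient blow-up to the rigidity of ancient
solutions. That paper also writes the single species balances in the form
\eqref{eq:scalar}, a structure used for positivity in \cite{HMPW}.

Several other ingredients are classical. Invariant regions bounded by level sets of
Riemann invariants go back to \cite{CCS}, and flat level sets are characteristic of
Temple systems \cite{Temple}. Linearization by blow-up and the Caccioppoli inequality
are the tools of partial regularity theory \cite{GM,GS}; the relative entropy is used
for the latter in \cite{BRZ}. Rescaling where a H\"older quotient is largest is
Simon's device \cite{Simon}, and the Gaussian average of a logarithm is Nash's
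\cite{Nash}. For continuation criteria based on H\"older bounds, see \cite{Amann}.
Our contribution is the choice of an extremal state as the centre of the blow-up,
combined with equation \eqref{eq:scalar} for the functions $\ell_k(y)$.

\subsection{Framework and organization}

Throughout, $\Omega\subset\R^d$, $d\ge1$, is bounded, connected, and of class
$C^{2+\alpha}$ with $0<\alpha<1$, and $p>d+2$. We write
\[
 \cS=\Big\{y\in(0,1)^N:\sum_iy_i=1\Big\},\qquad
 E=\Big\{v\in\R^N:\sum_iv_i=0\Big\}.
\]
Backward cylinders are denoted by
\[
 P_r=(-r^2,0)\times B_r(0),\qquad
 Q_r(X)=(X+P_r)\cap(\R\times\Omega),\qquad X=(t,x).
\]
Section~\ref{sec:algebra} contains the algebra. Section~\ref{sec:local} states the
linear and local theory that we quote and proves two a priori estimates. The
regularity argument occupies Sections~\ref{sec:minimum} and~\ref{sec:holder}.
Sections~\ref{sec:global} and~\ref{sec:decay} deduce global existence and convergence.

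\section{The diffusion matrix and its scalar equations}\label{sec:algebra}

\subsection{Inversion in the entropy metric}

For $y\in\cS$ define $B(y):E\to E$ and an inner product on $E$ by
\[
 [B(y)v]_i=\sum_{j\ne i}f_{ij}(y_iv_j-y_jv_i),\qquad
 \langle v,v'\rangle_y=\sum_i\frac{v_iv_i'}{y_i}.
\]
Since $f_{ij}=f_{ji}$,
\[
 -\langle B(y)v,v'\rangle_y
 =\sum_{i<j}f_{ij}\,y_iy_j\Big(\frac{v_i}{y_i}-\frac{v_j}{y_j}\Big)
                         \Big(\frac{v_i'}{y_i}-\frac{v_j'}{y_j}\Big).
\]
If every $f_{ij}$ is replaced by $1$, then $-B(y)$ becomes the identity of $E$. Hence
$-B(y)$ is self-adjoint, with spectrum between $\min f_{ij}$ and
$f_{\max}:=\max f_{ij}$. Its inverse $A(y):=-B(y)^{-1}$ is smooth in $y$, is
diagonalizable with positive eigenvalues, and satisfies
\begin{equation}\label{eq:coercive}
 f_{\max}\langle A(y)\xi,\xi\rangle_y\ge\langle\xi,\xi\rangle_y\ge|\xi|^2,
 \qquad \xi\in E.
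\end{equation}
Thus $J=-A(y)\nabla y$, and \eqref{eq:MS} with its boundary condition is equivalent to
\begin{equation}\label{eq:system}
 \partial_ty=\Div(A(y)\nabla y),\qquad \partial_\nu y=0 .
\end{equation}

\subsection{Roots and their level hyperplanes}

For $k\notin\{g_1,\dots,g_N\}$ and $v\in\R^N$ let $\ell_k(v)=\sum_iv_i/(g_i-k)$.

\begin{lemma}[Roots]\label{lem:roots}
There are continuous functions $z_j:\cS\to(g_j,g_{j+1})$, $1\le j<N$, such that
\begin{equation}\label{eq:sign}
 \sgn\ell_k(y)=\sgn(k-z_j(y))\qquad\text{for }k\in(g_j,g_{j+1}).
\end{equation}
They determine $y$ through
\begin{equation}\label{eq:inverse}
 y_i=\prod_{j=1}^{N-1}(g_i-z_j(y))\Big/\prod_{l\ne i}(g_i-g_l).
\end{equation}
\end{lemma}

\begin{proof}
On $(g_j,g_{j+1})$ the function $k\mapsto\ell_k(y)$ increases strictly from $-\infty$
to $+\infty$. Let $z_j(y)$ be its zero. Then \eqref{eq:sign} holds, so the sets
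$\{z_j<k\}$ and $\{z_j>k\}$ are open. The polynomial
$\sum_iy_i\prod_{l\ne i}(k-g_l)$ in $k$ is monic of degree $N-1$ and vanishes at
each $z_j$. It therefore equals $\prod_j(k-z_j)$, and $k=g_i$ gives \eqref{eq:inverse}.
\end{proof}

\begin{lemma}[Scalar equations]\label{lem:scalar}
Let $k\in(g_j,g_{j+1})$ and $a_k(y)=(k+g\cdot y)^{-1}$. Then
\begin{equation}\label{eq:identity}
 \ell_k(A(y)\xi)=a_k(y)\big[\ell_k(\xi)+\ell_k(y)\,g\cdot A(y)\xi\big],
 \qquad y\in\cS,\ \xi\in E.
\end{equation}
Consequently, let $y$ be a distributional solution of
$\partial_ty=\Div(A(y)\nabla y)$ with $\nabla y\in L^2_{\rm loc}$ and with values in
a compact subset of $\cS$. Then $m=\ell_k(y)$ solves \eqref{eq:scalar} with
\[
 a=a_k(y)\in\Big[\frac1{2g_N},\frac1{2g_1}\Big],\qquad
 b=a\,g\cdot A(y)\nabla y,\qquad |b|\le C|\nabla y|.
\]
\end{lemma}

\begin{proof}
Put $v=A(y)\xi\in E$ and $s=g\cdot y$. By \eqref{eq:additive},
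\begin{equation}\label{eq:row}
 \xi_i=\sum_l(g_i+g_l)(y_lv_i-y_iv_l)=(g_i+s)v_i-y_i\,g\cdot v.
\end{equation}
Write $g_i+s=(g_i-k)+(k+s)$, divide by $g_i-k$, and sum over $i$. Since
$\sum_iv_i=0$, we obtain $\ell_k(\xi)=(k+s)\ell_k(v)-\ell_k(y)\,g\cdot v$, which is
\eqref{eq:identity}. For the second assertion apply $\ell_k$ to the system.
\end{proof}

\section{Local strong solutions and a priori estimates}\label{sec:local}

\subsection{Linear and local theory}

Let $W^{2,p}_\nu=\{v\in W^{2,p}(\Omega):\partial_\nu v=0\}$. For a bounded interval
$I$ set
\[
 \EE_p(I)=W^{1,p}(I;L^p(\Omega))\cap L^p(I;W^{2,p}_\nu),\qquad
 X_p=\{v\in B^{2-2/p}_{p,p}(\Omega):\partial_\nu v=0\}.
\]
The trace theorem and the parabolic Sobolev embedding
\cite[Chapter~II, Lemma~3.3]{LSU} give
\begin{equation}\label{eq:embedding}
 \EE_p(I)\hookrightarrow C(\bar I;X_p)\cap
 C_{t,x}^{(1+\sigma)/2,1+\sigma}(\bar I\times\overline\Omega),
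 \qquad 0<\sigma<1-\frac{d+2}p .
\end{equation}
A datum $y^0\in X_p$ is \emph{admissible} if $y^0(\overline\Omega)\subset\cS$. A
\emph{strong solution} on $[0,T)$ is a map $y:[0,T)\times\overline\Omega\to\cS$ that
lies in $\EE_p(0,T')$ for all $T'<T$ and solves \eqref{eq:system} almost everywhere.
We quote three results.

\begin{itemize}
\item[(L1)] \emph{Maximal regularity} \cite[Theorem~2.1]{DHP}. Let $T<\infty$ and
$\mathsf A=A(\tilde y)$ with $\tilde y\in C([0,T]\times\overline\Omega;\cS)$. For
$T'\le T$ and $E$-valued data $f\in L^p((0,T')\times\Omega)$ and $u^0\in X_p$, the
problem
\[
 \partial_tu-\mathsf A\Delta u=f,\qquad \partial_\nu u=0,\qquad u(0)=u^0
\]
has a unique solution in $\EE_p(0,T')$, and
$\|u\|_{\EE_p(0,T')}\le C(\|f\|_{L^p}+\|u^0\|_{X_p})$. Extending $f$ by zero shows
that $C$ can be taken independent of $T'$.
\item[(L2)] \emph{Schauder theory} \cite[Chapter~VII, Theorem~10.1]{LSU}. If moreover
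$\mathsf A,f\in C_{t,x}^{\sigma/2,\sigma}$ with $0<\sigma\le\alpha$, $u^0=0$, and $f$
vanishes near $t=0$, then $u\in C_{t,x}^{1+\sigma/2,2+\sigma}$.
\item[(L3)] \emph{Local existence} \cite[Theorem~3.2]{HMPW}, with unit molar masses and
no reactions. Every admissible datum generates a unique strong solution on some
interval $[0,T)$.
\end{itemize}
The ellipticity and complementing conditions required in (L1) and (L2) hold because,
in an eigenbasis of the frozen matrix, the frozen problem consists of scalar Neumann
heat equations. All three results hold for arbitrary positive symmetric frictions.

\subsection{Invariant rectangles and the Caccioppoli inequality}

Let $y$ be a strong solution on $[0,T)$, $T\le\infty$, with datum $y^0$. Define
\[
 \mathcal R_0=\prod_{j=1}^{N-1}
 \Big[\min_{\overline\Omega}z_j(y^0),\ \max_{\overline\Omega}z_j(y^0)\Big],
 \qquad \cK=\{c\in\cS:z(c)\in\mathcal R_0\}.
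\]
The set $\cK$ is relatively closed in $\cS$, and by \eqref{eq:inverse} all components
have a positive lower bound on it. Hence $\cK$ is compact.

\begin{proposition}[Invariance]\label{prop:invariance}
The solution takes its values in $\cK$.
\end{proposition}

\begin{proof}
Take either $m=\ell_k(y)$ with $k=\max z_j(y^0)$, or $m=-\ell_k(y)$ with
$k=\min z_j(y^0)$. Then $m(0)\ge0$ by \eqref{eq:sign}, and $m$ solves
\eqref{eq:scalar} with zero normal flux. On $[0,T']$, $T'<T$, the drift $b$ is bounded
by \eqref{eq:embedding}. Testing with $m_-=\min\{m,0\}$ gives
\[
 \frac12\frac{d}{dt}\int_\Omega m_-^2
 =-\int_\Omega\big(a|\nabla m_-|^2+m_-\,b\cdot\nabla m_-\big)
 \le C\int_\Omega m_-^2 .
\]
Thus $m\ge0$ by Gronwall's lemma, and \eqref{eq:sign} gives the assertion.
\end{proof}

\begin{lemma}[Caccioppoli inequality]\label{lem:caccioppoli}
There is a constant $C$ such that, for all $c\in\cK$, $X=(t,x)\in(0,T)\times\Omega$,
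and $0<2r\le\sqrt t$,
\[
 \iint_{Q_r(X)}|\nabla y|^2\le\frac C{r^2}\iint_{Q_{2r}(X)}|y-c|^2 .
\]
\end{lemma}

\begin{proof}
Put $\theta_i=\log(y_i/c_i)$ and $h=y\cdot\theta$. On $\cK$ we have
$0\le h\le C|y-c|^2$ and $|\theta|\le C|y-c|$. Since $\sum_i\partial_ty_i=0$, we have
$\partial_th=\theta\cdot\partial_ty$, that is,
\begin{equation}\label{eq:entropy}
 \partial_th+\sum_{l=1}^d\langle A(y)\partial_ly,\partial_ly\rangle_y
 =\Div(\theta\cdot A(y)\nabla y).
\end{equation}
Let $0\le\eta\le1$ equal one on $X+P_r$, vanish near the bottom and the side of
$X+P_{2r}$, and satisfy $|\nabla\eta|^2+|\partial_t\eta|\le Cr^{-2}$. Multiply
\eqref{eq:entropy} by $\eta^2$ and integrate over $Q_{2r}(X)$. There is no flux
through $\partial\Omega$, so \eqref{eq:coercive} gives
\[
 \iint\eta^2|\nabla y|^2
 \le C\iint\big(\eta|\nabla\eta|\,|y-c|\,|\nabla y|+|\partial_t\eta|\,|y-c|^2\big).
\]
Young's inequality completes the proof.
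\end{proof}

\section{A strong minimum principle at a regular point}\label{sec:minimum}

For small $R$, condition \eqref{eq:hyp} below says that $m$ vanishes at the origin and
that the equation approaches a heat equation there. For large $R$ it is a growth
bound. Away from the origin, the drift is only locally square integrable.

\begin{lemma}[Minimum principle]\label{lem:minimum}
Let $-\infty\le t_0<0$, and let $m\ge0$ be a bounded distributional solution of
\eqref{eq:scalar} on $(t_0,0)\times\R^d$, where $a$ is measurable and lies between two
positive constants. Suppose that, for some constants $a_0>0$ and $C$ and all $R>0$,
\begin{equation}\label{eq:hyp}
 \iint_{P_R\cap\{t>t_0\}}\big(m^2+|a-a_0|^2+R^2|\nabla m|^2+R^2|b|^2\big)\le CR^{d+3}.
\end{equation}
Then $m=0$ almost everywhere.
\end{lemma}

\begin{proof}
Let $\Gamma=|t|^{-d/2}\exp(-|x|^2/(4a_0|t|))$, so that
$\partial_t\Gamma=-a_0\Delta\Gamma$ for $t<0$. Put $q=\nabla\log\Gamma$ and
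\[
 G(t)=\int_{\R^d}\Gamma\Big(|b|^2+|a-a_0|^2|q|^2+|b|\,|q|+\frac m{|t|}\Big)\,dx .
\]
We first check that $G\in L^1(t_1,0)$ for each $t_1\in(t_0,0)$. By scaling, on the
shell $P_{2R}\setminus P_R$,
\[
 \Gamma\le CR^{-d},\qquad \Gamma|q|\le CR^{-d-1},\qquad
 \Gamma\big(|q|^2+|t|^{-1}\big)\le CR^{-d-2}.
\]
By \eqref{eq:hyp} and the Cauchy--Schwarz inequality, this shell contributes at most
$C(R+R^{1/2})$ to $\int_{t_1}^0G$. If $R^2\ge|t_1|$, only points with $|x|\ge R$
occur, and the bound improves by the factor $\exp(-R^2/(8a_0|t_1|))$. The sum over
$R=2^i$, $i\in\mathbb Z$, is therefore finite.

For $\delta>0$ set $\phi=\log(1+m/\delta)$ and $\beta=mb/(m+\delta)$. Then
$0\le\phi\le m/\delta$ and $|\beta|\le|b|$. Locally $m\in L^2_tH^1_x$ and
$\partial_tm\in L^2_tH^{-1}_x$, so the chain rule applies and gives
\[
 \partial_t\phi=\Div(a\nabla\phi+\beta)+(a\nabla\phi+\beta)\cdot\nabla\phi .
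\]
We test with $\Gamma$ on compact subintervals of $(t_0,0)$. A spatial cutoff can be
removed because the growth in \eqref{eq:hyp} is polynomial. Using
$\int\phi\,\partial_t\Gamma=a_0\int\Gamma\,q\cdot\nabla\phi$ and then Young's
inequality, we find
\begin{equation}\label{eq:log}
 \frac d{dt}\int\Gamma\phi
 =\int\Gamma\Big(a|\nabla\phi|^2+\big(\beta-(a-a_0)q\big)\cdot\nabla\phi-\beta\cdot q\Big)
 \ge-CG(t),
\end{equation}
with $C$ independent of $\delta$.

Now $\int\Gamma\phi\,dx\le\delta^{-1}|t|\,G(t)$. Since $G$ is integrable and
$|t|^{-1}$ is not, the essential lower limit of $\int\Gamma\phi\,dx$ as $t\uparrow0$
is zero. Integrating \eqref{eq:log} therefore gives, for almost every $t_1$,
\[
 \int\Gamma(t_1,x)\log\Big(1+\frac{m(t_1,x)}\delta\Big)\,dx\le C\int_{t_1}^0G<\infty .
\]
Letting $\delta\downarrow0$ along a sequence shows that $m(t_1,\cdot)=0$ almost
everywhere.
\end{proof}

\section{H\"older continuity by blow-up at an extremal state}\label{sec:holder}

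\begin{theorem}[Uniform H\"older continuity]\label{thm:holder}
Let $y$ be a strong solution on $[0,T)$, $T\le\infty$, and let $0<\tau<T$. There is a
constant $C$ such that
\[
 |y(t,x)-y(t',x')|\le C\big(|x-x'|+|t-t'|^{1/2}\big)^{1/2}
\]
for all $(t,x),(t',x')\in D:=[\tau,T)\times\Omega$.
\end{theorem}

\begin{proof}
For $X\in D$ define
\[
 e(X,r)=r^{-d-3}\iint_{Q_r(X)}|y-y(X)|^2,\qquad
 M(X)=\max_{0<r\le\sqrt\tau}e(X,r).
\]
By \eqref{eq:embedding}, $e(X,r)\le C(T')\,r$ for $t\le T'<T$. Thus the maximum is
attained, and $M$ is bounded on $D\cap\{t\le T'\}$.

It suffices to show that $M$ is bounded on $D$. Indeed, let $X=(t,x)$ and $X'=(t',x')$
with $t'\le t$ and $r:=|x-x'|+|t-t'|^{1/2}\le\sqrt\tau/2$. Then
$Q_r(X')\subset Q_{2r}(X)$ and $|Q_r(X')|\ge c_\Omega r^{d+2}$. Averaging
$|y(X)-y(X')|^2\le2|y-y(X)|^2+2|y-y(X')|^2$ over $Q_r(X')$ gives
$|y(X)-y(X')|^2\le Cr\sup M$. For larger $r$ we use the boundedness of $y$.

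Suppose from now on that $M$ is unbounded.

\medskip\noindent\emph{Step 1: choice of the state and of the scale.}
Let $V$ be the set of all limits of sequences $y(X_n)$ with $X_n\in D$ and
$M(X_n)\to\infty$. It is a nonempty compact subset of $\cK$. Maximize $z_1$ over $V$,
then $z_2$ among the maximizers, and so on. This yields $y^*\in V$ such that, for
every $j$,
\begin{equation}\label{eq:lex}
 c\in V\ \text{ and }\ z_i(c)=z_i(y^*)\text{ for all }i<j
 \quad\Longrightarrow\quad z_j(c)\le z_j(y^*).
\end{equation}
Choose $X_n=(t_n,x_n)$ with $M(X_n)\to\infty$ and $y(X_n)\to y^*$; necessarily
$t_n\to T$. Choose $r_n$ with $e(X_n,r_n)=M(X_n)$, and define $\eps_n>0$ by
\[
 \eps_n^2=r_nM(X_n)=r_n^{-d-2}\iint_{Q_{r_n}(X_n)}|y-y(X_n)|^2 .
\]
The last expression is bounded. Hence $r_n\to0$, and we may assume that
$\eps_n\to\eps\in[0,\infty)$. For $x\in\Omega_n:=(\Omega-x_n)/r_n$ put
\[
 S_n(t,x)=(t_n+r_n^2t,\ x_n+r_nx),\qquad u_n=y\circ S_n,\qquad
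 v_n=\frac{u_n-y(X_n)}{\eps_n},
\]
and extend both $v_n$ and $\nabla v_n$ by zero for $x\notin\Omega_n$. The maximality
of $r_n$ and Lemma~\ref{lem:caccioppoli} give, whenever $2Rr_n\le\sqrt\tau$,
\begin{equation}\label{eq:bounds}
 \iint_{P_1}|v_n|^2=1,\qquad
 \iint_{P_R}|v_n|^2\le R^{d+3},\qquad
 \iint_{P_R}|\nabla v_n|^2\le CR^{d+1}.
\end{equation}
By \eqref{eq:system} and its boundary condition, for every
$\varphi\in C_c^\infty((-\infty,0)\times\R^d)$ and large $n$,
\begin{equation}\label{eq:weak}
 \iint_{\{x\in\Omega_n\}}\big(v_n\,\partial_t\varphi-A(u_n)\nabla v_n\cdot\nabla\varphi\big)=0 .
\end{equation}

\medskip\noindent\emph{Step 2: the limit.}
We pass to subsequences without relabeling. If
$\operatorname{dist}(x_n,\partial\Omega)/r_n\to\infty$, the sets $\Omega_n$ exhaust
$\Omega_\infty:=\R^d$. Otherwise there are orthonormal coordinates in which, within
any fixed ball and for large $n$, the set $\Omega_n$ is the region above a graph, and
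these graphs converge uniformly to a plane $\{x_d=-\lambda\}$ with $\lambda\ge0$. In
this case let $\Omega_\infty=\{x_d>-\lambda\}$.

By \eqref{eq:bounds}, \eqref{eq:weak}, and the Aubin--Lions lemma, $v_n$ converges to
some $v$ in $L^2((-R^2,0)\times B)$ for every $R$ and every ball
$B\Subset\Omega_\infty$. In the half-space case no mass concentrates at the boundary:
the embedding $H^1\hookrightarrow L^\infty$ on vertical segments and
\eqref{eq:bounds} bound the integral of $|v_n|^2$ over
$P_R\cap\{|x_d+\lambda|<\delta\}$ by $C_R\delta$. Thus, with $v$ and $\nabla v$
extended by zero, $v_n\to v$ strongly and $\nabla v_n\to\nabla v$ weakly in every
$L^2(P_R)$. In particular $v\not\equiv0$. We may also assume that
\[
 u_n\to u:=y^*+\eps v\qquad\text{a.e. in }(-\infty,0)\times\Omega_\infty ,
\]
so $u$ has values in $\cK$. Since $A(u_n)$ is bounded, \eqref{eq:weak} passes to the
limit.

In the half-space case we now replace the zero extension by the even reflection of $v$
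and $u$ across $\partial\Omega_\infty$. Testing with the sum of $\varphi$ and its
reflection shows that the equation then holds on all of $\R^d$. Since
$\lambda\ge0$, the reflection maps $B_R\setminus\overline{\Omega}_\infty$ into
$B_R\cap\Omega_\infty$, so the integrals over $P_R$ at most double. In both cases,
\begin{equation}\label{eq:limit}
 \partial_tv=\Div(A(u)\nabla v)\ \text{ in }(-\infty,0)\times\R^d,\qquad
 \iint_{P_R}\big(|v|^2+R^2|\nabla v|^2\big)\le CR^{d+3}
\end{equation}
for all $R>0$. Moreover,
\begin{equation}\label{eq:nonconstant}
 \nabla v\not\equiv0 .
\end{equation}
Otherwise $v$ would be constant by the equation, and letting $R\downarrow0$ in
\eqref{eq:limit} would show that the constant is zero.

\medskip\noindent\emph{Step 3: the amplitude $\eps$ is positive.}
If $\eps=0$, then $u=y^*$, and the components of $v$ in an eigenbasis of $A(y^*)$
solve heat equations. The interior gradient estimate and \eqref{eq:limit} give
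\[
 \sup_{P_{R/2}}|\nabla v|^2\le CR^{-d-4}\iint_{P_R}|v|^2\le\frac CR .
\]
As $R\to\infty$ this contradicts \eqref{eq:nonconstant}. Hence $\eps>0$.

\medskip\noindent\emph{Step 4: the limit takes values in $V$.}
By \eqref{eq:nonconstant} there is a largest $t_0\in[-\infty,0)$ such that
$\nabla v=0$ almost everywhere in $\{t<t_0\}$. Let
$Y\in(t_0,0)\times\Omega_\infty$ be a point with $u_n(Y)\to u(Y)$. Since $u$ is not
constant before the time of $Y$, there is $R>0$ such that
\[
 \lim_{n\to\infty}r_n\,e(S_nY,Rr_n)
 =R^{-d-3}\iint_{(Y+P_R)\cap\{x\in\Omega_\infty\}}|u-u(Y)|^2>0 .
\]
Here $S_nY\in D$ and $Rr_n\le\sqrt\tau$ for large $n$, because $t_n\to T$ and
$r_n\to0$. It follows that $M(S_nY)\to\infty$, while $y(S_nY)\to u(Y)$. Thus
$u(Y)\in V$. By reflection, $u\in V$ almost everywhere in $(t_0,0)\times\R^d$.

\medskip\noindent\emph{Step 5: the roots are constant.}
We show by induction on $j$ that $z_j(u)=z_j(y^*)$ almost everywhere in
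$(t_0,0)\times\R^d$. Assume this for all indices below $j$, and put $k=z_j(y^*)$. By
Step~4 and \eqref{eq:lex}, $z_j(u)\le k$. Hence \eqref{eq:sign} gives
\[
 m:=\ell_k(u)\ge0,\qquad \ell_k(y^*)=0,\qquad m=\eps\,\ell_k(v).
\]
Since $\partial_tu=\Div(A(u)\nabla u)$, Lemma~\ref{lem:scalar} shows that $m$ solves
\eqref{eq:scalar}. With $a_0=a_k(y^*)$ we have
\[
 m+|a-a_0|\le C|v|,\qquad |\nabla m|+|b|\le C|\nabla v| .
\]
So \eqref{eq:limit} implies \eqref{eq:hyp}, and Lemma~\ref{lem:minimum} gives $m=0$.
By \eqref{eq:sign}, $z_j(u)=k$, which completes the induction.

By \eqref{eq:inverse}, $u=y^*$ for $t>t_0$. Thus $\nabla v$ vanishes for $t>t_0$ as
well as for $t<t_0$, contradicting \eqref{eq:nonconstant}.
\end{proof}

\section{Global strong existence}\label{sec:global}

Let $\bar y\in\cS$ be the mean of $y^0$. For a strong solution, the $E$-valued
function $u=y-\bar y$ satisfies
\begin{equation}\label{eq:nondiv}
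 \partial_tu-A(y)\Delta u=F:=\sum_{l=1}^dDA(y)[\partial_ly]\,\partial_ly,
 \qquad |F|\le C|\nabla u|^2,
\end{equation}
where $C$ depends only on $\cK$ and $g$. We control $F$ by the Gagliardo--Nirenberg
inequality \cite{Nirenberg}
\begin{equation}\label{eq:GN}
 \|\nabla\psi\|_{L^{2p}(\Omega)}^2\le C\|\psi\|_{L^\infty(\Omega)}\|\psi\|_{W^{2,p}(\Omega)} .
\end{equation}

\begin{theorem}[Global strong solvability]\label{thm:main}
Let $N\ge2$, assume \eqref{eq:additive}, let $\Omega\subset\R^d$ be a bounded domain
of class $C^{2+\alpha}$, and let $p>d+2$. Let
$y^0\in B^{2-2/p}_{p,p}(\Omega;\R^N)$ satisfy $\sum_iy_i^0=1$,
$\min_{\overline\Omega}y_i^0>0$ for all $i$, and $\partial_\nu y^0=0$. Then
\eqref{eq:MS} has a unique global strong solution
\[
 y\in W^{1,p}_{\rm loc}([0,\infty);L^p(\Omega))\cap
 L^p_{\rm loc}([0,\infty);W^{2,p}_\nu)\cap C([0,\infty);X_p)
\]
with $y(0)=y^0$. Its roots stay in the initial rectangle $\mathcal R_0$, and $y$ stays
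in the compact set $\cK\subset\cS$. Moreover,
$y\in C_{t,x}^{1+\sigma/2,2+\sigma}([\tau,T]\times\overline\Omega)$ whenever
$0<\tau<T<\infty$ and $0<\sigma<\min\{\alpha,1-(d+2)/p\}$.
\end{theorem}

\begin{proof}
By (L3) there is a unique strong solution on a maximal interval $[0,T)$. By
Proposition~\ref{prop:invariance} it takes values in $\cK$. Suppose that $T<\infty$.
Theorem~\ref{thm:holder} shows that $y$ extends continuously to
$[0,T]\times\overline\Omega$, so (L1) applies with $\mathsf A=A(y)$.

Given $\delta>0$, choose a polynomial map $\pi(t,x)$ with $|u-\pi|\le\delta$ on
$[0,T]\times\overline\Omega$. Applying \eqref{eq:GN} to $u(t)-\pi(t)$ gives
\[
 \|F(t)\|_{L^p}\le C\delta\|u(t)\|_{W^{2,p}}+C_\delta .
\]
By (L1) and \eqref{eq:nondiv}, for every $T'<T$,
\[
 \|u\|_{\EE_p(0,T')}\le C\delta\|u\|_{\EE_p(0,T')}+C_\delta ,
\]
where $C$ is independent of $\delta$ and $T'$, and $C_\delta$ is independent of $T'$.
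Fix $\delta$ with $C\delta\le1/2$ and let $T'\uparrow T$. Then $y\in\EE_p(0,T)$, so
$y(T)$ is admissible by \eqref{eq:embedding}. Now (L3) extends the solution beyond
$T$, a contradiction.

On any finite time interval, $A(y)$ and $F$ belong to $C_{t,x}^{\sigma/2,\sigma}$ by
\eqref{eq:embedding}. Let $\chi(t)$ be smooth, zero near $t=0$, and one for
$t\ge\tau$. Then $\chi u$ solves the linear problem with right-hand side
$\chi F+\chi'u$, and (L2) gives the last assertion.
\end{proof}

In \cite{BotheAdditive} the theorem is formulated in terms of the moments $U=\mathsf Ly$
and the entropy variables $w\in\R^{N-1}$, defined by
\[
 (\mathsf Ly)_l=\sum_ig_i^{\,l}y_i\quad(1\le l<N),\qquad
 y_i(w)=\frac{\exp\big(\sum_lg_i^{\,l}w_l\big)}{\sum_j\exp\big(\sum_lg_j^{\,l}w_l\big)} .
\]

\begin{corollary}[Entropy-variable formulation]\label{cor:entropy}
Put $K(w)=\mathsf L\,Dy(w)$ and $B_N(w)=\mathsf L\,A(y(w))\,Dy(w)$. For every
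$\R^{N-1}$-valued $w_0\in X_p$, the problem
\[
 K(w)\partial_tw=\Div(B_N(w)\nabla w),\qquad\partial_\nu w=0,\qquad w(0)=w_0
\]
has a unique global solution in the class of Theorem~\ref{thm:main}. It is classical
for $t>0$, and $y$, $z$, $U$, $w$ stay in compact subsets of their open state spaces
that are determined by $\mathcal R_0$.
\end{corollary}

\begin{proof}
The Vandermonde matrix of $g_1,\dots,g_N$ is invertible. Hence
$\mathsf L:E\to\R^{N-1}$ is an isomorphism, and $w\mapsto y(w)$ is a smooth
diffeomorphism of $\R^{N-1}$ onto $\cS$. The equation for $w$ is $\mathsf L$ applied
to \eqref{eq:system}. Elements of $X_p$ and $\EE_p$ are bounded and have bounded
gradients, so by the chain rule smooth changes of the dependent variable preserve
these spaces, as well as the H\"older classes. The two problems are therefore
equivalent, and the compact sets are the images of $\cK$.
\end{proof}

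\begin{remark}[Repeated generators]
Theorem~\ref{thm:main} remains true for arbitrary $g_i>0$ if the list of functions
$z_j$ is modified as follows. Take one root in each gap between consecutive distinct
values of the $g_i$. As in Lemma~\ref{lem:roots}, these roots determine the total
fraction of each group of species with equal $g_i$. Append the ratios $y_i/y_{i'}$
with $g_i=g_{i'}$. The enlarged list determines $y$, and $\cK$ is again compact. For a
level $\rho>0$ of such a ratio, use $\ell(v)=\rho v_{i'}-v_i$ in place of $\ell_k$.
Then $\ell(y)$ has the sign of $\rho-y_i/y_{i'}$, and \eqref{eq:row} shows that $\ell$
satisfies \eqref{eq:identity} with $k=g_i$. The proof of Theorem~\ref{thm:main} uses no
other property of the roots.
\end{remark}

\section{Exponential convergence to equilibrium}\label{sec:decay}

We use the logarithmic Sobolev inequality on $\Omega$ \cite[Lemma~1]{DF}: there is
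$C_{\rm LS}$ such that
\[
 \int_\Omega\rho\log(\rho/\bar\rho)\le C_{\rm LS}\int_\Omega|\nabla\sqrt\rho|^2
\]
for all $\rho>0$ with $\sqrt\rho\in H^1(\Omega)$, where $\bar\rho$ is the mean of
$\rho$. The entropy part of the next proof is the usual one
\cite{JS,BotheAdditive}.

\begin{theorem}[Exponential convergence]\label{thm:decay}
Let $\kappa=4/(f_{\max}C_{\rm LS})$ and
$\mathcal H(t)=\int_\Omega\sum_iy_i\log(y_i/\bar y_i)$. The solution of
Theorem~\ref{thm:main} satisfies, for $t\ge0$,
\[
 \tfrac12\|y(t)-\bar y\|_{L^2}^2\le\mathcal H(t)\le e^{-\kappa t}\mathcal H(0),
 \qquad
 \|y(t)-\bar y\|_{C^1(\overline\Omega)}\le Ce^{-\kappa t/(d+4)} .
\]
\end{theorem}

\begin{proof}
The first inequality holds because $(\rho\log\rho)''\ge1$ on $(0,1]$. The mean of $y$
is conserved. Integrating \eqref{eq:entropy} with $c=\bar y$ and using
\eqref{eq:coercive}, we obtain
\[
 \mathcal H'\le-\frac4{f_{\max}}\sum_i\int_\Omega|\nabla\sqrt{y_i}|^2\le-\kappa\mathcal H .
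\]
Hence $u=y-\bar y$ tends to zero in $L^2$. By Theorem~\ref{thm:holder} with
$T=\infty$, it also tends to zero uniformly.

Since $y$ is classical for $t>0$, we may now take $p=d+4$. On $I=(s,s+1)$, $s\ge1$,
the function $\tilde u=(t-s)u$ has zero initial value and satisfies
\[
 \partial_t\tilde u-A(\bar y)\Delta\tilde u
 =u+\big(A(y)-A(\bar y)\big)\Delta\tilde u+(t-s)F .
\]
By \eqref{eq:GN}, the last two terms have $L^p(\Omega)$ norm at most
$C\|u(t)\|_{L^\infty}\|\tilde u(t)\|_{W^{2,p}}$. For large $s$ they can be absorbed in
the estimate (L1) for the constant matrix $A(\bar y)$. With \eqref{eq:embedding} and
$|u|^p\le C|u|^2$, this gives
\[
 \|u(s+1)\|_{C^1}\le C\|\tilde u\|_{\EE_p(I)}\le C\|u\|_{L^p(I\times\Omega)}
 \le C\mathcal H(s)^{1/p}.
\]
The remaining bounded time interval is covered by \eqref{eq:embedding}.
\end{proof}

The roots are simple and hence smooth functions of $y$, as are $U$ and $w$. The same
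$L^2$ and $C^1$ rates therefore hold in these variables.

\section{Conclusion}

Global strong solvability in the additive class rests on two structural facts. The
mixing entropy gives a Caccioppoli inequality, and hence compactness of blow-ups.
Identity \eqref{eq:identity} gives a scalar equation for each level hyperplane of each
root, and hence both the invariant rectangle and the rigidity of a blow-up centred at
an extremal state. Only the second fact uses additivity. We make no claim for general
friction coefficients or for data on the boundary of the simplex.

\begin{thebibliography}{99}\small

\bibitem{Amann} H.~Amann, Dynamic theory of quasilinear parabolic systems III. Global
existence, \emph{Math. Z.} 202 (1989), 219--250.

\bibitem{Bothe2011} D.~Bothe, On the Maxwell--Stefan approach to multicomponent
diffusion, in \emph{Parabolic Problems}, Progr. Nonlinear Differential Equations
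Appl. 80, Birkh\"auser, 2011, 81--93.

\bibitem{BotheAdditive} D.~Bothe, Global strong solutions for Maxwell--Stefan diffusion
with additive friction coefficients, arXiv:2609.06732 (2026).

\bibitem{BotheTernary} D.~Bothe, Global strong solutions for the ternary
Maxwell--Stefan diffusion system, arXiv:2610.00162 (2026).

\bibitem{BotheDarken} D.~Bothe, Global strong solutions for the affine Darken class of
Maxwell--Stefan diffusion systems, arXiv:2610.00166 (2026).

\bibitem{BotheDarcy} D.~Bothe, Global classical solutions for ternary
Darcy--Maxwell--Stefan diffusion on impermeable domains, arXiv:2611.39818 (2026).

\bibitem{BRZ} M.~Braukhoff, C.~Raithel, N.~Zamponi, Partial H\"older regularity for
solutions of a class of cross-diffusion systems with entropy structure,
\emph{J. Math. Pures Appl.} 166 (2022), 30--69.

\bibitem{CCS} K.~N.~Chueh, C.~C.~Conley, J.~A.~Smoller, Positively invariant regions for
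systems of nonlinear diffusion equations, \emph{Indiana Univ. Math. J.} 26 (1977),
373--392.

\bibitem{DHP} R.~Denk, M.~Hieber, J.~Pr\"uss, Optimal $L^p$-$L^q$-estimates for
parabolic boundary value problems with inhomogeneous data, \emph{Math. Z.} 257 (2007),
193--224.

\bibitem{DF} L.~Desvillettes, K.~Fellner, Exponential convergence to equilibrium for
nonlinear reaction-diffusion systems arising in reversible chemistry, in \emph{System
Modeling and Optimization}, IFIP AICT 443, Springer, 2014, 96--104.

\bibitem{GS} M.~Giaquinta, M.~Struwe, On the partial regularity of weak solutions of
nonlinear parabolic systems, \emph{Math. Z.} 179 (1982), 437--451.

\bibitem{GM} E.~Giusti, M.~Miranda, Sulla regolarit\`a delle soluzioni deboli di una
classe di sistemi ellittici quasi-lineari, \emph{Arch. Rational Mech. Anal.} 31 (1968),
173--184.

\bibitem{HMPW} M.~Herberg, M.~Meyries, J.~Pr\"uss, M.~Wilke, Reaction-diffusion systems
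of Maxwell--Stefan type with reversible mass-action kinetics, \emph{Nonlinear Anal.}
159 (2017), 264--284.

\bibitem{JS} A.~J\"ungel, I.~V.~Stelzer, Existence analysis of Maxwell--Stefan systems
for multicomponent mixtures, \emph{SIAM J. Math. Anal.} 45 (2013), 2421--2440.

\bibitem{LSU} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov, N.~N.~Ural'tseva, \emph{Linear and
Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{Nash} J.~Nash, Continuity of solutions of parabolic and elliptic equations,
\emph{Amer. J. Math.} 80 (1958), 931--954.

\bibitem{Nirenberg} L.~Nirenberg, On elliptic partial differential equations,
\emph{Ann. Scuola Norm. Sup. Pisa} (3) 13 (1959), 115--162.

\bibitem{Simon} L.~Simon, Schauder estimates by scaling, \emph{Calc. Var. Partial
Differential Equations} 5 (1997), 391--407.

\bibitem{Temple} B.~Temple, Systems of conservation laws with invariant submanifolds,
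\emph{Trans. Amer. Math. Soc.} 280 (1983), 781--795.

\end{thebibliography}

\end{document}
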